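\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\TV}{d_{\mathrm{TV}}}

\begin{document}
\title{Sharp Scaling and Limit Laws of Distributed Queues\\ under Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ parallel queues in steady state at load $\lambda=1-N^{-\alpha}$. For $1/2\le\alpha<1$, Liu and Ying bounded the mean number of waiting jobs by $O(N^\alpha\log N)$ for a class of load balancing algorithms, and conjectured the order $N^\alpha$. We prove the conjecture for the whole class. We then determine the distribution of the total number of jobs under power-of-$d$-choices (Po$d$) for every $\alpha>1/2$ and every $2\le d\le\infty$. It is within $O(N^{-c})$ of an explicit log-concave law in total variation, uniformly in $d$. For $1/2\le\alpha<1$, Po$d$ has $O(N^\alpha)$ waiting jobs on average if and only if $\liminf d/(N^\alpha\log N)>1-\alpha$. For $\alpha>1/2$ the limit changes from Gaussian to Gamma in a window at this threshold, passing through densities proportional to $\theta^x/\Gamma(x)$. For fixed $d$ we obtain a central limit theorem for every $\alpha\in(0,1)$.
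\end{abstract}

\section{Introduction}
A dispatcher in a large data center must assign each job to a server on arrival, often after inspecting only some of the queues. Near capacity, the delay depends on both the spare capacity and the number of queues inspected. We determine this dependence for $N$ servers with load $\lambda=1-N^{-\alpha}$ per server.

Liu and Ying \cite{LY} introduced a class $\Pi$ of algorithms that contains join-the-shortest-queue (JSQ), idle-one-first, and Po$d$ with $d\ge N^\alpha\log^2N$. For $1/2\le\alpha<1$ and finite buffers, their main theorem bounds the moments of the number of jobs in excess of $N+O(N^\alpha\log N)$. They conjectured that the logarithm can be removed. Our results are as follows.
\begin{itemize}
\item[(i)] We remove the logarithm under a weaker routing condition, and prove the matching lower bound (Theorem~\ref{thm:Pi}).
\item[(ii)] For Po$d$ with infinite buffers, we approximate the total number of jobs by an explicit law, with a polynomial error in total variation and a bound on an exponential moment (Theorem~\ref{thm:main}). This covers all $d\ge2$ when $\alpha>1/2$, and all $d\le N^{\alpha-\eta}$ when $0<\alpha\le1/2$, for any fixed $\eta>0$.
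\item[(iii)] We find the exact sample size needed for the scaling $N^\alpha$ (Corollary~\ref{cor:threshold}) and the limit laws on both sides of it (Corollary~\ref{cor:limits}).
\end{itemize}
We do not identify the distribution when $\alpha\le1/2$ and $d\ge N^{\alpha-o(1)}$. At $\alpha=1/2$, the limit for JSQ is already a two-dimensional diffusion \cite{EG,Bra}. Theorem~\ref{thm:Pi} and Corollary~\ref{cor:threshold} do include $\alpha=1/2$.

\subsection{Related Work}
In the regime $\alpha=1/2$ of Halfin and Whitt \cite{HW}, the diffusion limit of JSQ was found in \cite{EG} and justified in steady state in \cite{Bra}. For $1/2<\alpha<1$, Zhao, Banerjee and Mukherjee \cite{ZBM} proved a stationary Gamma limit, and so confirmed the conjecture of \cite{LY} for JSQ. Gupta and Walton \cite{GW} found the JSQ diffusion at $\alpha=1$, and \cite{JHM} gives an exponential limit for $\alpha>1$. You \cite{You} recently established stationary limits for $1/2\le\alpha\le1$ for broad classes of algorithms that always use an idle server when there is one. Po$d$ lacks this property, and $\Pi$ does not require it.

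For Po$d$ with fixed $d$ and fixed load, the mean-field limit is due to \cite{VDK,Mit} and the central limit theorem to \cite{Gra}. The mean-field approximation was justified for $d=2$ and $\alpha<1/5$ in \cite{Ying}, and an exponential limit for fixed $d$ and $\alpha>3$ appears in \cite{HM}. For growing $d$, there are transient diffusion limits on the scale $\sqrt N$ \cite{MBLW,BBD}, and stationary concentration results in the range where the mean-field profile is accurate \cite{BFL,VCM}.

The closest work is that of Kalimulina \cite{Kal}, who identified the stationary limit for fixed $d$ and $\lambda=1-1/N$. Three of our tools for small $d$ appear there in that setting: a weighted entropy, an exponential bound on the spread of the queues, and corrected test functions. We need versions that are uniform in $d$ and that resolve fluctuations much smaller than $N$, which is the purpose of Lemma~\ref{lem:sscI}. For large $d$ we freeze the total and average the number of idle servers, as in \cite{GW,ZBM,You}, within the generator approach of \cite{BDF,LY}. Theorem~\ref{thm:main} contains the stationary limits of the total found in \cite{ZBM}, in \cite{Kal} for constant service rates, and in \cite{You} for JSQ at $\alpha=1$. Those papers also prove process limits, which we do not consider.

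\section{Model and Main Results}
Jobs arrive at $N$ servers as a Poisson process of rate $\lambda N$, and service times are exponential with mean one. A server holds at most $b\le\infty$ jobs. Let $Q_k=NS_k$ be the number of servers with at least $k$ jobs, with $Q_0=N$. Let $A_k(s)$ be the probability that an arrival in state $s$ is routed to such a server. For $k\le b$, $Q_k$ increases at rate $\lambda N(A_{k-1}-A_k)$ and decreases at rate $Q_k-Q_{k+1}$. We write $G$ for the generator and take expectations in steady state. Put
\[
I=N-Q_1,\quad Y=\sum_{k\ge2}Q_k,\quad T=N-I+Y,\qquad
\eps=1-\lambda,\quad\delta=N\eps,\quad\ell=-\log\lambda .
\]
Thus $I$ counts idle servers, $Y$ counts waiting jobs and $T$ counts all jobs.

The class $\Pi$ of \cite{LY} has an integer parameter $r$ and three conditions: $A_1(s)\le N^{-1/2}$ when $s_1\le1-\frac14N^{-\alpha}$; $A_2(s)\le10(2r/N^{1-\alpha})^r$ when $s_2\le0.95$; and $A_b(s)\le s_b$. Our upper bound needs only the following weaker form of the first condition, for some $\kappa\in(0,1)$:
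\begin{equation}\label{eq:A}
A_1(s)\le N^{\alpha-1}\quad\text{whenever}\quad s_1\le1-\kappa N^{-\alpha}.
\end{equation}

\begin{theorem}\label{thm:Pi}
Let $\lambda=1-N^{-\alpha}$, $1/2\le\alpha<1$ and $2\le b<\infty$. Assume \eqref{eq:A} and put $C=16/(1-\kappa)$. For $N\ge N_0(\alpha,\kappa)$ and $x\ge0$,
\[
\Pr\big(Y\ge(Cb+x)N^\alpha\big)\le2e^{-x/C}.
\]
Hence, for every integer $r\ge1$,
\[
E\left[\left(\max\left\{\sum_{i=1}^bS_i-1-\frac{Cb}{N^{1-\alpha}},0\right\}\right)^r\right]\le2\left(\frac{Cr}{N^{1-\alpha}}\right)^r .
\]
If also $b$ is fixed and $A_2(s)=o(1/N)$ uniformly over $s_2\le0.95$, then
\[
E[NS_1]=\lambda N-o(1),\qquad E[NS_2]=\Theta(N^\alpha),\qquad E[NS_3]=o(1).
\]
\end{theorem}
The last display is the conjecture of \cite{LY}. Its hypothesis holds throughout $\Pi$ when $r(1-\alpha)>1$, which the $o(1)$ bounds in \cite{LY} also require.

Now let $b=\infty$ and consider Po$d$ with sampling with replacement, so that $A_k=s_k^d$. The case $d=\infty$ is JSQ. By comparison with uniform routing \cite{Tur}, the chain is positive recurrent and $T$ has finite moments. Let $\lambda=1-\beta N^{-\alpha}$, where $\beta$ lies in a fixed compact subset of $(0,\infty)$. Fix $\eta>0$, put $D_k=(d^k-1)/(d-1)$, and define a function $\iota$ in each of three cases.
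\begin{itemize}
\item[(I)] $0<\alpha\le1$ and $2\le d\le N^{\alpha-\eta}$. For $t>0$, $\iota(t)$ is the solution of
\[t=N\sum_{k\ge1}e^{-D_k\iota(t)/N}.\]
\item[(II)] $1/2<\alpha\le1$ and $N^{1/2+\eta}\le d\le\infty$. For $t>N$,
\[\iota(t)=\sum_{j\ge1}\frac{((2-t/N)^+)^j}{1-e^{-jd/N}}.\]
\item[(III)] $\alpha>1$ and $2\le d\le\infty$. For $t>0$, $\iota(t)=0$.
\end{itemize}
For $1/2<\alpha\le1$, cases (I) and (II) with $\eta=(2\alpha-1)/4$ together cover every $d$.

Let $v(t)=\ell-\iota(t)/N$. This function is concave and nondecreasing. Let $t_0$ be its zero, with $t_0=0$ in case (III), and define $\sigma>0$ by $\sigma v(t_0+\sigma)=1$. Let $T^*$ have density proportional to
\[
\exp\Big(-\int_{t_0}^tv(z)\,dz\Big)
\]
on the domain of $\iota$. Its standard deviation is comparable to $\sigma$, by \eqref{eq:V} below.

\begin{theorem}\label{thm:main}
There are $c,C>0$, depending only on $\alpha$, $\eta$ and the range of $\beta$, such that in each of the three cases, for all $N\ge C$,
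\[
\TV\big(T,\lfloor T^*\rfloor\big)\le CN^{-c}\qquad\text{and}\qquad E\big[e^{|T-t_0|/(4\sigma)}\big]\le C .
\]
\end{theorem}

The first corollary says exactly how many samples give the scaling $N^\alpha$.

\begin{corollary}\label{cor:threshold}
Let $\lambda=1-N^{-\alpha}$, $1/2\le\alpha<1$, $b=\infty$ and $d=d_N\ge2$. Under Po$d$,
\[
E[Y]=O(N^\alpha)\quad\text{if and only if}\quad\liminf_{N\to\infty}\frac{d}{N^\alpha\log N}>1-\alpha .
\]
\end{corollary}

The second lists limit laws. Put $\mu(x)=N\sum_{k\ge1}e^{-D_k(\ell-x)}$ for $x<\ell$. Then $\mu(0)$ is the mean-field total, and $v=\mu^{-1}$ in case (I).

\begin{corollary}\label{cor:limits}
Let $\lambda=1-N^{-\alpha}$ and $b=\infty$. Under Po$d$, the following limits hold in distribution and with all moments.
\begin{itemize}
\item[(a)] Let $1/2<\alpha<1$, $N^\alpha\le d<\infty$ and $\theta=N\lambda^d/d$.
\begin{itemize}
\item If $\theta\to0$, then $(T-N)\log(1/\theta)/d\to\mathrm{Gamma}(2,1)$.
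\item If $\theta\to\theta_0\in(0,\infty)$, then $(T-N)/d$ converges to the law on $(0,\infty)$ with density proportional to $\theta_0^x/\Gamma(x)$.
\item If $\theta\to\infty$, then $(T-N-d\theta)/(d\sqrt\theta)\to\mathcal N(0,1)$.
\end{itemize}
\item[(b)] Let $d=\lfloor N^\gamma\rfloor$, where $0<\gamma<\alpha<1$ and $\alpha/\gamma\notin\mathbb Z$. Put $m=\lceil\alpha/\gamma\rceil$ and $s=\sqrt{Nd^{m-1}}$.
\begin{itemize}
\item If $(m-1)\gamma>2\alpha-1$, then $(T-\mu(0))/s\to\mathcal N(0,1)$.
\item If $(m-1)\gamma=2\alpha-1$, then $(T-mN)/s$ converges to the law with density proportional to $\exp(-x-\min\{x,0\}^2/2)$.
\item If $(m-1)\gamma<2\alpha-1$, then $(T-mN)/N^\alpha\to\mathrm{Exp}(1)$.
\end{itemize}
\item[(c)] If $0<\alpha<1$ and $2\le d\le N^{o(1)}$, then $(T-\mu(0))/\sqrt{\mu'(0)}\to\mathcal N(0,1)$.
\item[(d)] If $\alpha=1$ and $d/N\to a\in(0,\infty]$, then $T/N$ converges to the law on $(1,\infty)$ with density proportional to
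$\exp\big(-x-\sum_{j\ge1}\frac{((2-x)^+)^{j+1}}{(j+1)(1-e^{-aj})}\big)$.
\end{itemize}
\end{corollary}

The window in (a) is $d=N^\alpha\big((1-\alpha)\log N-\log\log N+O(1)\big)$. If $1/2<\alpha<1$ and $d\sim aN^\alpha\log N$ with $a>1-\alpha$, then (a) and Little's law give the mean waiting time
\[
\frac{E[Y]}{\lambda N}\sim\frac{2a}{a-(1-\alpha)}\cdot\frac1{N^{1-\alpha}} .
\]
The constant tends to the JSQ value $2$ as $a\to\infty$ and diverges at the threshold.

\section{State-Space Collapse and the One-Dimensional Model}
Constants $c,C$ may change from line to line, and $N$ is large. We write $A\lesssim B$ for $A\le C(\log N)^CB$, and put $L=3\log^2N$. An event holds with overwhelming probability (w.o.p.) if its complement has probability $O(N^{-r})$ for every $r$. The total jump rate is at most $2N$, so $E[GF]=0$ for every integrable $F$. Lemmas stated without proof are proved in the appendices.

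The first lemma holds for any algorithm. It is the drift bound of \cite{BGT} with an exceptional event, as in \cite{LGY}.

\begin{lemma}\label{lem:tail}
Let $W$ be an integrable function of the state with jumps of size at most one. Suppose that $GW\le-a$ on $\{W\ge B\}\cap\mathcal E$, where $0<a\le N$. Then, for every integer $j\ge0$,
\[\Pr(W\ge B+2j)\le e^{-aj/(3N)}+j\Pr(\mathcal E^c).\]
\end{lemma}

From now on, except in Section~\ref{sec:Pi}, we consider Po$d$ with $b=\infty$. Put
\[
\Phi(z)=\lambda N(z/N)^d,\qquad J_k=\Phi(Q_k)-Q_{k+1},\qquad H_k=N-Q_k .
\]
Then $G\sum_{i>k}Q_i=J_k$, so $E[J_k]=0$. In particular $GT=J_0=I-\delta$ and $E[I]=\delta$. Balancing the flows between $\{T<t\}$ and $\{T\ge t\}$ gives
\begin{equation}\label{eq:bal}
\lambda N\Pr(T=t-1)=E[N-I;\,T=t],
\end{equation}
and therefore
\begin{equation}\label{eq:BV}
\sum_t|\Pr(T=t)-\Pr(T=t-1)|\le\frac{E|I-\delta|}{\lambda N}=\frac{2E[(\delta-I)^+]}{\lambda N}.
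\end{equation}

By \eqref{eq:bal}, $T$ would have approximately the law of $T^*$ if $E[I\mid T=t]$ were $\iota(t)$. For small $d$, the state stays near an orbit $Q_{k+1}=\Phi(Q_k)$, and the total determines the orbit. For large $d$, the number of servers with exactly one job is about $(2N-T)^+$, and $I$ is a fast birth--death chain with this birth rate. These two pictures explain the two formulas for $\iota$. The lemmas below make them precise.

\begin{lemma}\label{lem:spread}
Let $n$ be the longest queue length and $\Lambda$ the difference between the longest and the shortest. For $\lambda\ge1/2$ and $2\le d\le\infty$, $\Pr(\Lambda\ge x)\le8N^2e^{-x/100}$. If $\alpha\le1$, then $n\le L$ w.o.p.
\end{lemma}

Consider cases (I) and (II). In case (II) we may assume $\eta\le\alpha-1/2$. Put $\hat v(x)=\sigma v(t_0+\sigma x)$ and $V(x)=\int_0^x\hat v$, with $V=\infty$ outside the domain. Since $\hat v$ is concave and nondecreasing, with $\hat v(0)=0$ and $\hat v(1)=1$,
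\begin{equation}\label{eq:V}
\hat v(x)\le x\ \ (x\notin[0,1]),\qquad V(x)\le x\ \ (0\le x\le1),\qquad V(x)\ge|x|-\tfrac12 .
\end{equation}
Set $u=N^{-\eta/20}$ and $h=u\sigma$. Call $t$ \emph{admissible} if $|v(t)|\le1/h$ and $t\le t_0+\sigma L$.

\begin{lemma}\label{lem:scale}
In cases (I) and (II), $1/\ell\le\sigma\le CN$ and $\sigma\ge cN^{(1+\eta)/2}$. In case (I), $\sigma\le C\sqrt{N/\eps}$. In case (II), every admissible $t$ satisfies $t-N\ge ch$.
\end{lemma}

In case (I), put $w_k=d^k/(d-1)$ and $q_k=N\lambda^{D_k}$, so that $q_{k+1}=\Phi(q_k)$. To avoid zeros, let $y_k=Q_k$ for $k\le n$, and $y_{k+1}=\min\{1,\Phi(y_k)\}$ for $k\ge n$. The sequence $y$ is positive and nonincreasing, and $\sum_{k>n}y_k\le2$. We measure its distance from an orbit by
\[
\D=\sum_{k\ge0}\D_k,\qquad \D_k=\frac{j_k}{w_{k+1}}\log\frac{\Phi(y_k)}{y_{k+1}}\ge0,\qquad j_k=\Phi(y_k)-y_{k+1}.
\]

\begin{lemma}\label{lem:entropy}
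In case (I), uniformly in $k$,
\[E[H_k]\le\delta w_k,\qquad E[\D]\lesssim\eps d,\qquad E[J_k^2]\lesssim\delta d\,w_{k+1}.\]
\end{lemma}

Let $\xi_k=w_k^{-1}\log(y_k/q_k)$, $\nu=\max\{k\ge0:y_k\ge N/4\}$, $\xi=\xi_\nu$ and $R=L^{10}\D/h$.

\begin{lemma}[Collapse for small $d$]\label{lem:sscI}
In case (I), let $t$ be admissible and suppose $n\le L$. If $T\ge t+h$, then $\xi\ge v(t)-R$. If $T\le t-h$, then $\xi\le v(t)+R$.
\end{lemma}

\begin{lemma}[Collapse for large $d$]\label{lem:sscII}
In case (II), w.o.p.,
\[I\le L\sqrt N\qquad\text{and}\qquad|Q_1-Q_2-(2N-T)^+|\le3L\sqrt N.\]
\end{lemma}

\section{Proof of Theorem \ref{thm:Pi}}\label{sec:Pi}
We add a convex penalty for idleness to the total. Put
\[
M=\frac{4N^\alpha}{1-\kappa},\quad i_0=\lceil\kappa\delta\rceil,\quad g(i)=\min\Big\{2,\frac{(i-i_0)^+}M\Big\},\quad W=T-N+\sum_{i=1}^Ig(i).
\]
Then $\delta\le N^\alpha\le M/4$ and $N/M=(1-\kappa)\delta/4$. The jumps of $W$ have size at most one, and $Y-2M\le W\le Y+I$. We have $GT\le I-\delta$, and \eqref{eq:A} gives $\lambda NA_1\le N^\alpha$ whenever $g(I)>0$. Hence
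\begin{align*}
GW&\le I-\delta+(Q_1-Q_2)g(I+1)-\lambda N(1-A_1)g(I)\\
&\le I-\delta+N/M+g(I)\,(M/2-I-Q_2).
\end{align*}
If $I\ge i_0+2M$, then $g(I)=2$ and $GW\le-\delta+N/M$. If $I<i_0+2M$ and $Q_2\ge2M$, then $I\le i_0+Mg(I)$ and $GW\le i_0-\delta+N/M$. Both bounds are at most $-2N/M$ once $(1-\kappa)\delta\ge4$. In every remaining state with $Q_{b+1}=0$, we have $W\le Y+I<(2b+1)M$. Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:Ytail}
\Pr\big(Y\ge(2b+3)M+2j\big)\le e^{-2j/(3M)}+j\Pr(Q_{b+1}>0).
\end{equation}
The last term is zero here. We keep it because the argument also applies to infinite buffers, with an arbitrary integer $b\ge2$ in \eqref{eq:Ytail}. Taking $j=\lfloor xN^\alpha/2\rfloor$ proves the tail bound. The moment bound follows by integration, since $T-N\le Y$.

Under the additional hypothesis, the tail bound gives $E[A_2]=o(1/N)$. So the blocking probability $p_{\mathcal B}=E[A_b]$ is $o(1/N)$. Flow balance gives $E[Q_1]=\lambda N(1-p_{\mathcal B})$ and $E[Q_3]\le\lambda NE[A_2]=o(1)$. It also gives $\lambda E[1-A_b;T=t]\le\Pr(T=t+1)$, and so
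\[
\Pr(T\ge t+1)\ge\lambda\Pr(T\ge t)-p_{\mathcal B}.
\]
Since $E[I]\le2\delta$, Markov's inequality gives $\Pr(T\ge N-\lceil4\delta\rceil)\ge1/2$. After at most $6N^\alpha$ iterations,
\[
\Pr(Y\ge N^\alpha)\ge\Pr(T\ge N+N^\alpha)\ge e^{-6}/2-o(1).
\]
As $E[Y-Q_2]\le bE[Q_3]=o(1)$, we obtain $E[Q_2]=\Theta(N^\alpha)$. \qed

\section{Proof of Theorem \ref{thm:main}}
We treat cases (I) and (II) first. Case (III) is at the end of the section.

\subsection{Stein's equation}
The law of $T^*$ is characterized by $E[f'(T^*)]=E[v(T^*)f(T^*)]$. Since $v$ can be extremely steep, we prove two one-sided versions of this equation for $T$. A \emph{test function} is a $C^2$ function $f:\mathbb R\to[0,1]$ with $|f'|\le C/h$ and $|f''|\le C/h^2$. By \eqref{eq:bal}, $\lambda NE[f(T+1)-f(T)]=E[(\delta-I)f(T)]$. Hence
\begin{equation}\label{eq:stein}
E[f'(T)]=E\Big[\frac{\delta-I}Nf(T)\Big]+O\Big(\frac\eps h+\frac1{h^2}\Big).
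\end{equation}
We next replace $I$ by a function of $T$.

\subsection{Generator coupling}
For a bounded function $F$ of the state, let $|G|F$ be the sum, over all transitions, of the rate times the absolute jump of $F$. We have $|Gf(T)|\le C(|J_0|/h+N/h^2)$. Expanding $E[G(f(T)F)]=0$ therefore gives
\begin{equation}\label{eq:prod}
|E[f(T)\,GF]|\le CE\Big[|F|\Big(\frac{|J_0|}h+\frac N{h^2}\Big)+\frac{|G|F}h\Big].
\end{equation}
The next two lemmas come from two choices of $F$.

In case (I), let $\Xi=-\sum_{k\ge0}J_k/(Nw_{k+1})$. Since $\sum_{k\ge0}1/w_{k+1}=1$, we have $|\Xi|\le1$.

\begin{lemma}\label{lem:avgI}
In case (I), for every test function $f$,
\[
\Big|E\Big[\Big(\frac{\delta-I}N-\Xi\Big)f(T)\Big]\Big|\lesssim\frac\eps h+\frac{\sqrt N}{h^2},\qquad E|\Xi-\xi|\lesssim\frac{\sqrt{\eps d}}\sigma .
\]
\end{lemma}

In case (II), fix $t>N$ and put $\rho=(2-t/N)^+$ and $\zeta=e^{-d/N}$, with the convention $0^0=1$. Let $\pi_t$ be the law on the nonnegative integers with $\pi_t(i)\propto\rho^i/\prod_{l=1}^i(1-\zeta^l)$. By Euler's identity, its normalizing constant is $\prod_{j\ge0}(1-\rho\zeta^j)^{-1}$. So its mean is
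\begin{equation}\label{eq:euler}
\sum_{j\ge0}\frac{\rho\zeta^j}{1-\rho\zeta^j}=\iota(t).
\end{equation}
Its variance is $\rho\,\partial_\rho\iota=\rho N^2v'(t)$, read as zero when $\rho=0$.

\begin{lemma}\label{lem:avgII}
In case (II), let $t$ be admissible, $f$ a test function, and $\chi$ a nondecreasing $1$-Lipschitz function. Put $Z=E[(\chi(I)-\pi_t(\chi))f(T)]/N$. If $f=0$ on $(-\infty,t]$, then $Z\lesssim N^{-\eta/2}/h$. If $f=0$ on $[t,\infty)$, then $-Z\lesssim N^{-\eta/2}/h$.
\end{lemma}

\begin{lemma}[Stein inequalities]\label{lem:ineq}
In cases (I) and (II), let $t$ be admissible and $f$ a test function. Then
\begin{align*}
E[f'(T)]&\ge v(t)E[f(T)]-u^3/\sigma&&\text{if $f=0$ on $(-\infty,t+h]$},\\
E[f'(T)]&\le v(t)E[f(T)]+u^3/\sigma&&\text{if $f=0$ on $[t-h,\infty)$}.
\end{align*}
\end{lemma}
\begin{proof}
In case (I), combine \eqref{eq:stein} with Lemmas~\ref{lem:avgI} and~\ref{lem:sscI}. Here $E[R]\lesssim\eps d/h$ and $\eps d\le CN^{-\eta}$. The event $n>L$ is negligible because $|\Xi|\le1$. In case (II), combine \eqref{eq:stein} with Lemma~\ref{lem:avgII} for $\chi(i)=i$, and use $0\le\ell-\eps\le\eps^2\le CN^{-2\eta}/\sigma$. By Lemma~\ref{lem:scale}, every error is $\lesssim N^{-\eta/2}\sigma/h^2=u^8/\sigma$.
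\end{proof}

Exponential moments come from a comparison between two loads, which we indicate by subscripts.

\begin{lemma}\label{lem:tilt}
Let $\vartheta,m\in\mathbb R$ and $\lambda'=\lambda e^{2\vartheta}<1$. Then
\[E_\lambda\big[e^{\vartheta(T-m)}\big]\le1\big/\Pr\nolimits_{\lambda'}\big(\vartheta(T-m)\le0\big).\]
\end{lemma}

\subsection{Proving Theorem \ref{thm:main}}
\emph{Step 1: the smoothed density.} Let $U$ be independent of $T$, with a fixed smooth even density $\omega\le1$ supported on $[-1,1]$. Let $p$ be the density of $X=(T-t_0)/\sigma+uU$, and put $p_0=p(2u)$. Set
\[
x_+=\log N,\qquad x_-=\max\{-\log N,\ \hat v^{-1}(-1/u)\}.
\]
By \eqref{eq:V}, $t_0+\sigma x$ is admissible for all $x\in[x_-,x_+]$. We use Lemma~\ref{lem:ineq} in the rescaled variable. The test function $\omega((\cdot-y)/u)$ gives
\[
\hat v(y-2u)p(y)-u^2\le-p'(y)\le\hat v(y+2u)p(y)+u^2,
\]
where each inequality holds when the argument of its $\hat v$ lies in $[x_-,x_+]$. Integrate outward from $y=2u$. With $e_N=Cu^2\log N$, this gives
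\begin{align*}
p_0e^{-V(y+2u)}-e_N\le p(y)&\le p_0e^{-V(y-2u)}+e_N&&(2u\le y\le x_+-2u),\\
p(y)&\le p_0e^{4u-V(y+2u)}+e_N&&(x_--2u\le y\le2u),\\
p(y)&\ge p_0e^{-V(y-2u)}-e_N&&(x_-+2u\le y\le2u).
\end{align*}
The function $e^{-V}$ is unimodal with maximum one, so a shift by $2u$ changes it by at most $4u$ in $L^1$. Writing $y_\pm=x_\pm-2u$, we get
\[
\int_{y_-}^{y_+}|p-p_0e^{-V}|\le Cu(p_0+1).
\]

For the tails, use the test function $x\mapsto\Pr(x+uU>y_+)$ with reference point $1$, and $x\mapsto\Pr(x+uU<y_-)$ with reference point $x_-$. They give
\[
\Pr(X>y_+)\le p(y_+)+u^3,\qquad\Pr(X<y_-)\le\frac{p(y_-)+u^3}{|\hat v(x_-)|}.
\]
By \eqref{eq:V} and the choice of $x_-$, we have $|\hat v(x_-)|\ge1$ and $e^{-V(x_-)}/|\hat v(x_-)|\le Cu$. So both probabilities are at most $Cu(p_0+1)$. The same bounds and convexity show that $e^{-V}$ has integral at most $Cu$ outside $[y_-,y_+]$.

Thus $\|p-p_0e^{-V}\|_1\le Cu(p_0+1)$. Since $\int p=1$ and $\int e^{-V}\ge1/e$, it follows that $p_0\le C$, and then that
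\begin{equation}\label{eq:smooth}
\TV(T+hU,\,T^*)\le Cu .
\end{equation}

\emph{Step 2: the exponential moment.} Let $\vartheta=\pm1/(4\sigma)$ and $\lambda'=\lambda e^{2\vartheta}$. Since $\sigma\ge1/\ell$, we have $-\log\lambda'\in[\ell/2,3\ell/2]$. So Step 1 also applies at load $\lambda'$, with a larger range of $\beta$. The function $\iota$ does not depend on the load. In the variable $x=(t-t_0)/\sigma$, the approximating density at load $\lambda'$ is therefore proportional to $e^{-V(x)\pm x/2}$. By \eqref{eq:V} and \eqref{eq:smooth}, $\Pr_{\lambda'}(|T-t_0|\le C\sigma)\ge1/2$. Lemma~\ref{lem:tilt} with $m=t_0\pm C\sigma$ gives $E[e^{|T-t_0|/(4\sigma)}]\le C$.

\emph{Step 3: removing the smoothing.} We claim that
\begin{equation}\label{eq:Iminus}
E[(\delta-I)^+]\lesssim N/\sigma .
\end{equation}
The point $t_1=t_0+\sigma L$ is admissible, with $v(t_1)\le L/\sigma$. By Step 2, $T\le t_1-h$ w.o.p.

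In case (I), Lemmas~\ref{lem:sscI} and~\ref{lem:avgI} give $E[\Xi^+]\lesssim1/\sigma$. Also
\[
\frac{\delta-I}{Nw_1}=\Xi+\sum_{k\ge1}\frac{J_k}{Nw_{k+1}} .
\]
By Lemma~\ref{lem:entropy}, the last sum has $L^1$ norm $\lesssim\sqrt\delta/N\le C/\sigma$. As $w_1\le2$, this proves \eqref{eq:Iminus}.

In case (II), apply Lemma~\ref{lem:avgII} at $t_1$, with $\chi(i)=-(\iota(t_1)-i)^+$ and a test function equal to one below $t_1-h$ and zero above $t_1$. By concavity of $v$, the variance of $\pi_{t_1}$ is at most $N^2/\sigma^2$. Hence $E[(\iota(t_1)-I)^+]\le CN/\sigma$. Since $\delta-\iota(t_1)\le Nv(t_1)$, we again get \eqref{eq:Iminus}.

Let $U'$ be independent and uniform on $[0,1)$. By \eqref{eq:BV} and \eqref{eq:Iminus},
\[\TV(T+U',\,T+U'+hU)\lesssim h/\sigma=u.\]
Also $\TV(T+U'+hU,\,T+hU)\le C/h$. With \eqref{eq:smooth}, we get $\TV(T+U',T^*)\lesssim u$. Taking integer parts completes cases (I) and (II).

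\emph{Case (III).} Let $T'$ have the law $\Pr(T'=t)=E[I;T=t]/\delta$. Then \eqref{eq:bal} reads
\[\Pr(T=t)=\lambda\Pr(T=t-1)+\eps\Pr(T'=t).\]
So $T$ is distributed as the independent sum of $T'$ and the geometric variable $\lfloor T^*\rfloor$, a decomposition of the type in \cite{FC}. Shifting this geometric variable by $t$ costs at most $\eps t$ in total variation. Also $T\le N\Lambda$ when $I\ge1$. Lemma~\ref{lem:spread} with $x=C\log N$ gives
\[
\TV(T,\lfloor T^*\rfloor)\le\eps E[T']\le E[I\Lambda]\le x\delta+NE[(\Lambda-x)^+]\le CN^{1-\alpha}\log N .
\]
Step 2 then applies with $V(x)=x$ on $(0,\infty)$. \qed

\section{Proof of Corollary \ref{cor:threshold}}
Suppose that the lower limit exceeds $1-\alpha$. Then \eqref{eq:A} holds for some $\kappa<1$. Lemma~\ref{lem:spread} and \eqref{eq:Ytail} with $b=\lceil L\rceil$ show that $Y\lesssim N^\alpha$ w.o.p. Hence $E[Q_3]=\lambda NE[S_2^d]$ is $O(N^{-r})$ for every $r$. The same holds for $\sum_{k\ge3}E[Q_k]$, because $E[Q_{k+1}]\le\lambda E[Q_k]$. Now apply \eqref{eq:Ytail} with $b=2$ and sum over $j\le N$. Since $Q_2\le\min\{Y,N\}$, we get $E[Q_2]=O(N^\alpha)$, and so $E[Y]=O(N^\alpha)$.

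Conversely, suppose that $E[Y]=O(N^\alpha)$ and that $d\le(1-\alpha+o(1))N^\alpha\log N$ along a subsequence. For each fixed $\kappa<1$,
\[
N^{1-\kappa(1-\alpha)-o(1)}\Pr(I\le\kappa\delta)\le E[\Phi(Q_1)]=E[Q_2]=O(N^\alpha),
\]
so $\Pr(I\le\kappa\delta)\to0$. Thus $E[(\delta-I)^+]=o(\delta)$, and \eqref{eq:BV} gives $\max_t\Pr(T=t)=o(N^{-\alpha})$. This contradicts $E|T-N|\le E[Y]+\delta=O(N^\alpha)$. \qed

\section{Proof of Corollary \ref{cor:limits}}
Set $v=-\infty$ to the left of its domain. For a centering $a_N$ and a scale $s_N$, it suffices to show that $s_Nv(a_N+s_Nx)$ converges to minus the logarithmic derivative of the claimed density, and to $-\infty$ to the left of its support. Indeed, $v$ is monotone, so the rescaled densities of $T^*$ then converge under a common exponential bound. By \eqref{eq:V}, this forces $\sigma\asymp s_N$ and $t_0-a_N=O(s_N)$. Theorem~\ref{thm:main} transfers the limit and all moments to $T$. Part (d) follows at once.

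\emph{(a)} Let $\psi=\Gamma'/\Gamma$. We first show that, uniformly for $0<y<N$,
\begin{equation}\label{eq:digamma}
v(N+y)=\frac{\psi(y/d)-\log\theta}d+O(1/N).
\end{equation}
Put $a=d/N$, $z=y/d$, $z'=-a^{-1}\log(1-y/N)$ and $F(x)=1/(e^{ax}-1)$. By \eqref{eq:euler}, $\iota(N+y)=\sum_{j\ge0}F(z'+j)$. The function $1/(ax)-F(x)$ is monotone with values in $(0,1/2)$. Comparing the sum with $\int_{z'}^\infty F=a^{-1}\log(N/y)$ therefore gives
\[
\iota(N+y)=a^{-1}\big(\log(N/y)+\log z'-\psi(z')\big)+O(1).
\]
The derivative of $\log x-\psi(x)$ is at most $x^{-2}$ in absolute value, and $0\le1/z-1/z'\le a$. So we may replace $z'$ by $z$, which proves \eqref{eq:digamma}.

All three scales in (a) are $o(N)$. For the last two this follows from $d^2\theta=Nd\lambda^d\le N/\ell$. For the first, $N\log(1/\theta)/d$ is at least $\log(1/\theta)$ if $d\le N$, and at least $N\ell$ otherwise. Now $\psi(z)=-1/z+O(1)$ as $z\to0$, and $\psi(z)=\log z+O(1/z)$ as $z\to\infty$. Hence the three rescaled versions of $v$ converge to $1-1/x$, $\psi(x)-\log\theta_0$ and $x$, respectively.

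\emph{(b)} Here $\ell D_m\le N^{-c}$ and $\ell D_{m+1}\ge N^c$. Uniformly for $(\ell-x)/\ell$ in compact subsets of $(0,\infty)$,
\[
\mu(x)=mN-(1+o(1))s^2(\ell-x),\qquad\mu'(x)=(1+o(1))s^2 .
\]
The three cases are $s\ell\to\infty$, $s\ell\to1$ and $s\ell\to0$. We invert $\mu$, using monotonicity and $v\le\ell$. In the first case $sv(\mu(0)+sx)\to x$. In the second, $sv(mN+sx)\to1+\min\{x,0\}$. In the third, $v(mN+x/\ell)/\ell$ tends to $1$ for $x>0$ and to $-\infty$ for $x<0$.

\emph{(c)} Put $s^2=\mu'(0)$. By \eqref{eq:mu} in Appendix~\ref{app:scale}, $s\ell\to\infty$ and, for fixed $x$,
\[
\frac{\mu(x/s)-\mu(0)}s=x+O\Big(\frac N{\eps^2s^3}\Big)=x+O\Big(\frac{d^{3/2}}{\sqrt\delta}\Big)\to x .
\]
Inverting $\mu$ gives $sv(\mu(0)+sx)\to x$. \qed

\section{Conclusion}
The number of waiting jobs has order $N^\alpha$ throughout the class of Liu and Ying, and Po$d$ reaches this order exactly when $d$ exceeds $(1-\alpha)N^\alpha\log N$ by a constant factor. For $\alpha>1/2$, an explicit one-dimensional law describes the total number of jobs for every sample size. We have not optimized the exponent in Theorem~\ref{thm:main}. The distribution for $\alpha\le1/2$ and $d\ge N^{\alpha-o(1)}$ is not covered by our results.

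\appendix
\section{Proof of Lemma \ref{lem:tail}}
Let $x\ge B+1$. The function $G(W-x)^+$ vanishes on $\{W\le x-1\}$, equals $GW$ on $\{W\ge x+1\}$, and is at most $2N$ everywhere. Its mean is zero, so
\[
(2N+a)\Pr(W\ge x+1)\le2N\Pr(W\ge x-1)+(2N+a)\Pr(\mathcal E^c).
\]
Iterate, using $2N/(2N+a)\le e^{-a/(3N)}$. \qed

\section{Proof of Lemma \ref{lem:spread}}
We use a variant of the two-sided potential of \cite{PTW}. Let $X_1,\dots,X_N$ be the queue lengths. Put $a=1/100$, $P_\pm=\sum_ie^{\pm aX_i}$ and $F=P_+P_-$. Let $m$ be a median of the $X_i$, and put $r_\pm=\frac12(1-Ne^{\pm am}/P_\pm)^+$. A median minimizes the sum of absolute deviations, so
\[
\sum_{i,j}|e^{\pm aX_i}-e^{\pm aX_j}|\ge2Nr_\pm P_\pm .
\]
Given the state, the length $X_*$ of the queue that an arrival joins is stochastically at most the minimum of two uniform samples. Averaging over the routing choice, we get
\[
NE_*[e^{aX_*}]\le(1-r_+)P_+,\qquad NE_*[e^{-aX_*}]\ge(1+r_-)P_- .
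\]
The jumps of $P_+$ and $P_-$ have opposite signs, so $GF\le P_-GP_++P_+GP_-$. Adding fictitious departures at idle servers only increases the right side, because $P_+\ge P_-$. Hence
\[
\frac{GF}F\le(e^a-1)\big(1+\lambda(1-r_+)\big)-(1-e^{-a})\big(1+\lambda(1+r_-)\big)\le3a^2-\frac a4(r_++r_-).
\]
If $F\ge4N^2$, then $r_++r_-\ge1/4$, and the right side is at most $-3a^2$. Thus $GF\le-3a^2F+24a^2N^2$ in every state. Starting from the empty system, $E[F(t)]\le8N^2$ at all times, and Fatou's lemma gives the same bound in steady state. Since $F\ge e^{a\Lambda}$, the first claim follows.

On $\{\Lambda<\log^2N,\ T\ge N\log^2N\}$ no server is idle, so $GT=-\delta$. If $\alpha\le1$, then $\delta\ge c$, and Lemma~\ref{lem:tail} gives $T\le2N\log^2N$ w.o.p. Finally, $n\le T/N+\Lambda$. \qed

\section{Proof of Lemma \ref{lem:scale}}\label{app:scale}
Since $v\le\ell$, we have $\sigma\ge1/\ell$. In case (I), $2D_k\le D_{k+1}\le2dD_k$ for $k\ge1$. Keeping only the last term with $D_k\le1/\ell$ gives the first bound below, and summing over dyadic ranges gives the others:
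\begin{equation}\label{eq:mu}
\mu'(0)\ge\frac{cN}{\eps d},\qquad\mu(0)\le CN\log N,\qquad\mu'(x)\le\frac{CN}\eps,\quad\mu''(x)\le\frac{CN}{\eps^2}\quad(x\le\ell/2).
\end{equation}
Now $\sigma=\mu(1/\sigma)-\mu(0)$, so convexity gives $\sigma^2\ge\mu'(0)\ge cN^{1+\eta}$. Also, either $\sigma\le2/\ell$ or $\sigma^2\le\mu'(\ell/2)$. As $1/\eps\le CN$, both alternatives give $\sigma\le C\sqrt{N/\eps}\le CN$.

In case (II), $\sigma\ge1/\ell\ge cN^{1/2+\eta}$. Since $v=\ell$ on $[2N,\infty)$, we have $\sigma\le\max\{N,1/\ell\}\le CN$. The series for $\iota$ shows that $\iota(N+y)-N/y$ is nonincreasing on $(0,N]$. Put $y_0=t_0-N$. If $y_0\le N/2$, it follows that $v(t_0+y_0)\ge1/(2y_0)$, and so $\sigma\le2y_0$. Thus $\sigma\le Cy_0$ in all cases. For admissible $t\le t_0$, the same monotonicity gives
\[1/(t-N)\le1/y_0+|v(t)|\le C/h.\]
For $t>t_0$, simply use $t-N\ge y_0$. \qed

\section{Proof of Lemma \ref{lem:entropy}}
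Since $E[J_k]=0$, we have $E[H_{k+1}]=N-E[\Phi(Q_k)]\le\delta+dE[H_k]$. This gives $E[H_k]\le\delta D_k\le\delta w_k$.

Let $g(i)=\log\max\{i,1\}$, so that $g(i)-g(i-1)\le2/i$ for $i\ge1$. For $k\ge1$, balancing the upward and downward jumps of $Q_k$ gives
\[
E[(J_k-J_{k-1})g(Q_k)]=E\big[(Q_k-Q_{k+1})\big(g(Q_k)-g(Q_k-1)\big)\big]\le2E[H_{k+1}]/N .
\]
Divide by $w_k$ and sum by parts. Using $w_{k+1}=dw_k$ and $E[J_k]=0$, we get
\[
\sum_{k\ge0}\frac1{w_{k+1}}E\Big[J_k\log\frac{\Phi(\max\{Q_k,1\})}{\max\{Q_{k+1},1\}}\Big]\le2\sum_{k\ge1}\frac{E[H_{k+1}]}{Nw_k}.
\]
For $k\ne n$, the quantity in brackets equals $w_{k+1}\D_k$. For $k=n$ it is $z\log z$ with $z=\Phi(Q_n)$, while
\[w_{n+1}\D_n=(z-1)^+\log z\le z\log z+1.\]
Since $\mathbf 1_{\{n=k\}}\le H_{k+2}/N$, we conclude that
\[
E[\D]\le3\sum_{k\ge1}\frac{E[H_{k+1}]}{Nw_k}\le3\sum_{k\ge1}\min\{\eps d,1/w_k\}\lesssim\eps d .
\]
The inequality $(x-y)^2\le\max\{x,y\}(x-y)\log(x/y)$ gives
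\begin{equation}\label{eq:jk}
j_k^2\le y_kw_{k+1}\D_k .
\end{equation}
The last claim follows, since $|J_k-j_k|\le1$ and $\delta\ge c$. \qed

\section{Proof of Lemma \ref{lem:sscI}}
Let $z_k(x)=q_ke^{w_kx}$. Then $z_{k+1}(x)=\Phi(z_k(x))$ and $z_k(\xi_k)=y_k$. Put $\tau(x)=\sum_{k\ge1}z_k(x)$, which equals $e^{w_0x}\mu(x)$ for $x<\ell$ and is infinite otherwise. An admissible $t$ is at most $CNL$, so
\[|\tau(v(t))-t|\le CNL/h\le h/2.\]
Since $\tau$ is increasing, it suffices to show that
\begin{equation}\label{eq:tau}
\tau(\xi-R)-h/2\le T\le\tau(\xi+R)+h/2 .
\end{equation}
Put $h_1=h/L^2$, so that $R=L^8\D/h_1$. We prove \eqref{eq:tau} with error $O(Lh_1)=O(h/L)$ in place of $h/2$.

\emph{Levels $k\le\nu$.} For $i<\nu$, let
\[r_i=\log(\Phi(y_i)/y_{i+1})=w_{i+1}(\xi_i-\xi_{i+1}).\]
Then $w_{i+1}\D_i=y_{i+1}r_i(e^{r_i}-1)\ge\frac N8\min\{r_i^2,|r_i|\}$. By Cauchy--Schwarz and $\sum_{i\ge k}1/w_{i+1}\le1/w_k$,
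\[
|\xi_k-\xi|\le\sqrt{\frac{8\D}{Nw_k}}+\frac{8\D}N\le\frac{h_1}{Nw_k}+R .
\]
Hence $z_k(\xi-R)-2h_1\le y_k\le z_k(\xi+R)+h_1$. There are at most $L$ such levels.

\emph{Levels $k>\nu$.} Put $y=y_{\nu+1}<N/4$, $w=w_{\nu+1}$ and $\Sigma(z)=z+\Phi(z)+\Phi(\Phi(z))+\cdots$. On $[0,N/3]$ we have $\Phi'\le2/3$ and $\Sigma'\le3$. Also $\Sigma(z)-z$ is nondecreasing on $[0,\infty)$. We first show that
\begin{equation}\label{eq:upper}
\Big|\sum_{k>\nu}y_k-\Sigma(y)\Big|\le CL^3\sqrt{yw\D}+CL .
\end{equation}
Let $m\ge1$ be minimal with $d^m\ge L$. We claim that $|j_k|\le L\sqrt{yw\D}$ for $\nu<k\le\nu+m$. If $d<L$, this follows from \eqref{eq:jk}, because $w_{k+1}\le L^2w$. If $d\ge L$, then $m=1$ and $\Phi(y)\le N4^{-d}\le e^{-d}$. So either $j_{\nu+1}=0$, or $y_{\nu+2}\ge1$ and $\D\ge|j_{\nu+1}|d/w_{\nu+2}=|j_{\nu+1}|/w$. Since $|j_{\nu+1}|\le y$, the claim follows.

As $\Phi$ is a contraction on $[0,N/4]$, each $y_{\nu+1+i}$ with $i\le m$ is within $L^2\sqrt{yw\D}$ of the $i$th iterate of $y$. The $m$th iterate is at most $N4^{-L}\le1$. By monotonicity, every later $y_k$ is at most $L^2\sqrt{yw\D}+1$. Since $n\le L$ and $\sum_{k>n}y_k\le2$, this proves \eqref{eq:upper}.

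Next, let $y'=\Phi(y_\nu)$ if $|j_\nu|\le h_1$, and $y'=y$ otherwise. In both cases $|y'-y|\le h_1$ and $|\log(\Phi(y_\nu)/y')|\le w\D/h_1$. Since $z_{\nu+1}(\xi)=\Phi(y_\nu)$, we get, with $s=wR/2$,
\[
\sum_{k>\nu}z_k(\xi+R)\ge\Sigma(y'e^s),\qquad\sum_{k>\nu}z_k(\xi-R)\le\Sigma(y'e^{-s}).
\]
It remains to show that $\sum_{k>\nu}y_k$ lies between $\Sigma(y'e^{-s})$ and $\Sigma(y'e^s)$, up to $O(Lh_1)$.

If $y\le2h_1$, both $\sum_{k>\nu}y_k$ and $\Sigma(y'e^{-s})$ are $O(Lh_1)$, and we are done. Otherwise $y'\ge y/2$. By the arithmetic--geometric mean inequality, the right side of \eqref{eq:upper} is at most $2h_1+ys/(4L)$. The upper bound then follows from
\[\Sigma(y'e^s)\ge\Sigma(y)-3h_1+ys/2.\]
For the lower bound, if $s>L$ then $\Sigma(y'e^{-s})\le1$. If $s\le L$, then $1-e^{-s}\ge s/(2L)$, and so
\[\Sigma(y'e^{-s})\le\Sigma(y)+3h_1-ys/(4L).\]
Adding the two groups of levels proves \eqref{eq:tau}. \qed

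\section{Proof of Lemma \ref{lem:sscII}}
If $H_k\ge\sqrt N$, then $\Phi(Q_k)\le Ne^{-d/\sqrt N}\le1$. Also $\delta=o(\sqrt N)$. So for $I\ge\sqrt N$,
\[GI=\delta-I-Q_2+\Phi(Q_1)\le-\sqrt N/2,\]
and Lemma~\ref{lem:tail} gives the first claim.

For the second, we use a minimum of two functions, as in \cite{LY}. Let $W=\min\{H_1+H_2,\sum_{k\ge3}Q_k\}$. The two functions have drifts $J_2-J_0$ and $J_2$. If $W\ge2L\sqrt N$ and $n\le L$, then $H_2\ge\sqrt N$ and $Q_3\ge2\sqrt N$. Both drifts, and hence $GW$, are then at most $-\sqrt N$. By Lemmas~\ref{lem:tail} and~\ref{lem:spread}, $W\le3L\sqrt N$ w.o.p. The two functions differ by $2N-T$, so
\[Q_1-Q_2=H_2-H_1=(2N-T)^++W-2I.\]
This gives the second claim. \qed

\section{Proof of Lemma \ref{lem:avgI}}
Let $F=\sum_{i\ge1}d^{-i}(q_i-Q_i)$. Summation by parts gives $GF=-N\Xi-J_0$, that is,
\[(\delta-I)/N-\Xi=GF/N.\]
We have $Q_{k+1}-q_{k+1}=\Phi(Q_k)-\Phi(q_k)-J_k$, and $\Phi$ is $d$-Lipschitz on $[0,N]$. By Lemma~\ref{lem:entropy},
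\[
d^{-i}\|Q_i-q_i\|_2\le\sum_{k<i}d^{-k-1}\|J_k\|_2\lesssim\sqrt{\delta/d}.
\]
The left side is also at most $Nd^{-i}$, so $\|F\|_2\lesssim\sqrt{\delta/d}$. Moreover $\|J_0\|_2\lesssim\sqrt{\delta d}$. The mean jump rate of $Q_i$ is $2E[Q_i-Q_{i+1}]\le2\min\{N,\delta w_{i+1}\}$, so $E[|G|F]\lesssim\delta$. The first claim now follows from \eqref{eq:prod}.

For the second, write $\xi=-\sum_{k<\nu}r_k/w_{k+1}$, where $e^{r_k}-1=J_k/Q_{k+1}$. We have $|e^r-1-r|\le r(e^r-1)$ for all real $r$. Also $Q_{k+1}\ge N/4$ for $k<\nu$, and $H_{k+1}\ge3N/4$ for $k\ge\nu$. Therefore
\[
|\Xi-\xi|\le\frac{4\D}N+4\sum_{k\ge0}\frac{|J_k|H_{k+1}}{N^2w_{k+1}} .
\]
By Lemma~\ref{lem:entropy}, $E[|J_k|H_{k+1}]\le\|J_k\|_2\sqrt{NE[H_{k+1}]}\lesssim w_{k+1}\delta\sqrt{Nd}$. This expectation is also at most $N^2$, so only $O(\log N)$ terms matter. By Lemma~\ref{lem:scale},
\[
E|\Xi-\xi|\lesssim\eps d/N+\sqrt{\eps d}\sqrt{\eps/N}\le C\sqrt{\eps d}/\sigma,
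\]
as claimed. \qed

\section{Proof of Lemma \ref{lem:avgII}}
Write $\pi=\pi_t$. Put $g_\chi(0)=0$ and, for $i\ge1$,
\[
g_\chi(i)=\sum_{j\ge i}\frac{(\chi(j)-\pi(\chi))\rho^{j-i}}{\prod_{l=i}^j(1-\zeta^l)} .
\]
Direct substitution gives the Poisson equation
\begin{equation}\label{eq:poisson}
\rho g_\chi(i+1)-(1-\zeta^i)g_\chi(i)=\pi(\chi)-\chi(i),\qquad i\ge0 .
\end{equation}
We have $g_\chi\ge0$ for every nondecreasing $\chi$. Let $g$ be the solution for $\chi(i)=i$. Since $i-\chi(i)$ is also nondecreasing, $0\le g_\chi\le g$.

\emph{The function $g$ is nondecreasing.} For $\rho=0$, $g(i)=i/(1-\zeta^i)$ and this is clear. For $\rho>0$, put $\Delta_i=g(i+1)-g(i)$. Differencing \eqref{eq:poisson} gives
\[
\rho\Delta_i=(1-\zeta^{i-1})\Delta_{i-1}+(1-\zeta)\zeta^{i-1}g(i)-1,\qquad i\ge1 .
\]
At a first index with $\Delta_i<0$, we would have $(1-\zeta)\zeta^{i-1}g(i)<1$. Both inequalities would then persist by induction. This contradicts $g(i)\ge i-\iota(t)$.

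\emph{A bound on $g$.} Put $a=1/(1-\rho)$, $i_1=1+\lceil(N/d)\log(2a)\rceil$ and $K=N^{(1-\eta)/2}$. Lemma~\ref{lem:scale} gives $a\le CN/h$. Since $h\ge u/\ell$, each of $a$, $i_1$ and $\delta$ is at most $K$. For $l\ge i_1$ we have $1-\zeta^l\ge(1+\rho)/2$. Summing the series for $g$ gives $g(i)\le2ai+4a^2$ for $i\ge i_1$. By monotonicity, $g(i)\le Ca(i+K)$ for all $i$, and so
\begin{equation}\label{eq:Eg}
E[g(I+1)]\le CNK/h .
\end{equation}

\emph{Comparison of the generators.} Let $F=\sum_{i=1}^Ig_\chi(i)$. The variable $I$ increases at rate $Q_1-Q_2$ and decreases at rate $\lambda N(1-(1-I/N)^d)$. For $0\le x\le1$,
\[0\le e^{-dx}-(1-x)^d\le dx^2e^{-dx}\le x.\]
So the second rate is within $\delta+I$ of $N(1-\zeta^I)$, and this also holds for $d=\infty$. On the event of Lemma~\ref{lem:sscII}, \eqref{eq:poisson} gives
\[
GF=N\big(\pi(\chi)-\chi(I)\big)+\big((2N-T)^+-N\rho\big)g_\chi(I+1)+O\big(L\sqrt N\,g(I+1)\big).
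\]
All terms are bounded by a power of $N$, so the complementary event is negligible. Since $|F|\le Ig(I+1)$, $|G|F\le2Ng(I+1)$ and $h\ge\sqrt N$, the bounds \eqref{eq:prod} and \eqref{eq:Eg} give $|E[f(T)GF]|\lesssim N^{3/2}K/h$. Dividing by $N^2$, we obtain
\[
\Big|Z-N^{-2}E\big[f(T)\big((2N-T)^+-N\rho\big)g_\chi(I+1)\big]\Big|\lesssim\frac{N^{-\eta/2}}h .
\]
The integrand is nonpositive when $T\ge t$ and nonnegative when $T\le t$. Both claims follow. \qed

\end{document}
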